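\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}

\title{\bf Pathwise Taylor Expansions for Random Fields\\ by Variation of Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the pathwise Taylor expansion of Buckdahn, Ma and Zhang \cite{BMZ} for It\^o random fields, to any order, in any dimension, and for temporal increments of either sign. The derivatives of the field form a vector that solves a linear stochastic equation, with a forcing term in its highest coordinates only. Variation of constants then reduces all the remainders on a short time interval to one It\^o integral formula and the classical Taylor formula at one deterministic time. The proof also improves the exponents: neither the integrability required of the field nor the loss in the remainder estimate grows with the order of the expansion.
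\end{abstract}

\noindent{\bf Keywords.} Path derivatives, pathwise Taylor expansion, It\^o random fields, iterated integrals, variation of constants.

\medskip
\noindent{\it AMS Mathematics subject classification:} 60H05, 60H15, 60G17, 60G60.

\section{Introduction}

Let $B$ be a $d$-dimensional Brownian motion, and consider a random field
\begin{equation}\label{field}
u(t,x)=u_0(x)+\int_0^t F(s,x)\,ds+\int_0^t G(s,x)\circ dB_s,\qquad x\in\cO\subset\R^{d'},
\end{equation}
for instance a smooth solution of a stochastic PDE. A pathwise Taylor expansion approximates $u(t',x')$ by a linear combination of powers of $x'-x$ and iterated integrals of $B$, with coefficients evaluated at $(t,x)$. The error bound should hold for all pairs of points outside a single null set, whether $t'$ lies after $t$ or before it.

Motivated by stochastic viscosity solutions, Buckdahn and Ma \cite{BM} obtained a second order expansion around stopping times. Buckdahn, Bulla and Ma \cite{BBM} made the error bound uniform in the base point, at second order and for $d=1$. The general theorem is due to Buckdahn, Ma and Zhang \cite{BMZ}, who used path derivatives in the spirit of Dupire \cite{Dupire}. It says that if the derivatives of $u$ up to order $m+2$ have moments of order $p_0>p_*:=(m+1)d'+2$, then the remainder $R_m$ of order $m$ satisfies, locally uniformly,
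\begin{equation}\label{intro}
|R_m|\le C(\omega)\big(|t'-t|+|x'-x|^2\big)^{\frac{m+\alpha}{2}},\qquad 0<\alpha<1-\frac{p_*}{p_0},
\end{equation}
with $C\in L^p$ for all $p<p_0$. Their proof establishes separate forward and backward formulas for $R_m$, and a maximal inequality for iterated integrals with moving endpoints, each by induction. The spatial variable is handled by a recursion for the remainders, a further induction, and a space-time net.

Our aim is to prove this theorem from one identity. We collect the derivatives of $u$ up to order $m$ in a vector $J(t,x)$. The Taylor polynomial is the first coordinate of $\Gamma_{t,t'}S_{x'-x}J(t,x)$, where $S$ is the translation of polynomials and $\Gamma$ is the flow of a linear equation with constant coefficients. On a short interval starting at a deterministic time $a$, we transport $J$ back to $a$ and set
\[
Y(t,x):=\Gamma_{t,a}J(t,x)-J(a,x).
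\]
By the flow property, every remainder on the interval is a combination of two values of $Y$ and a classical Taylor remainder of $J(a,\cdot)$. By It\^o's formula, $Y$ is the sum of a Lebesgue integral and an It\^o integral, both starting at the fixed time $a$, so the Burkholder--Davis--Gundy inequality applies directly.

This has three advantages. First, there is no induction on $m$. Second, the order of $t$ and $t'$ plays no role. Third, no spatial net depending on the scale is needed, and as a result we obtain (\ref{intro}) for $p_0>\max(2,d')$ and all $0<\alpha<1-2/p_0$.

Several ingredients are borrowed. The flow property is Chen's identity \cite{Chen}, and variation of constants with iterated integrals as the fundamental solution is a known tool (see, e.g., \cite[\S3]{ARS}). Viewing a Taylor expansion as the transport of a vector of coefficients is standard for controlled rough paths \cite{Gub} and in regularity structures \cite{Hairer}. The first coordinate of our formula for $Y$ is, up to sign and in It\^o form, the backward formula of \cite[Lemma 4.4]{BMZ}. The final summation over dyadic scales is also taken from \cite{BMZ}. What we add is the observation that the whole vector $Y$, for one fixed $a$, controls all the remainders near $a$.

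Rough path theory has its own way of passing from moment bounds to pathwise bounds: the Kolmogorov criteria for two-parameter processes in \cite[Theorem 3.1]{FH} and \cite[Theorem A.1]{DFJS}, and the embedding theorems of \cite{HL}. Along that route one first estimates the moments of a hierarchy of remainders, and then chains them using the regularity of the iterated integrals. Neither step occurs here. For expansions with mean-square remainders, or under other notions of differentiability, see \cite{KP,LO,CK,AC}.

Section 2 sets up the notation, and Section 3 shows the idea in the first order case. Section 4 states and proves the main theorem. In Section 5 we deduce the statements of \cite{BMZ}. No result of \cite{BMZ} is used in the proofs.

\section{Preliminaries}

We work on the Wiener space with the augmented filtration of $B$, and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The set $\cO\subset\R^{d'}$ is open and $\N=\{0,1,\dots\}$. We allow $d'=0$, in which case $\cO$ is a point and a random field is just a process.

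From stochastic calculus we use It\^o's product rule and two standard estimates (see, e.g., \cite{RY}). The solution of a linear SDE with constant coefficients and a deterministic initial value has a running supremum with moments of all orders. For $q\ge2$ and a progressively measurable matrix-valued $\varphi$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{BDG}
\Big\|\sup_{a\le t\le b}\Big|\int_a^t\varphi_s\,dB_s\Big|\,\Big\|_q\le C\sqrt{b-a}\,\sup_{a\le s\le b}\|\varphi_s\|_q,
\end{equation}
where $C$ depends only on $q$ and the dimensions.

\subsection{Path derivatives for random fields}

The following definitions are those of \cite{BMZ}. If $v$ is a semimartingale with martingale part $\int\beta\cdot dB$, put $\pa_iv:=\beta^i$ for $1\le i\le d$. If $\beta$ is also a semimartingale and the finite variation part of $v$ is absolutely continuous, define $\pa_0v$ by
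\begin{equation}\label{Ito}
dv=\Big(\pa_0v+\frac12\sum_{i=1}^d\pa_i\pa_iv\Big)dt+\sum_{i=1}^d\pa_iv\,dB^i .
\end{equation}
In \cite{BMZ}, $\pa_0$ and $\pa_i$ are written $\pa_t$ and $\pa_{\omega^i}$. For a random field these derivatives are taken for each fixed $x$, while the spatial derivatives $\pa_{x_j}$ are classical ones, taken for each fixed $(t,\omega)$. We give $\pa_0$ weight $2$, and every other $\pa_i$ and $\pa_{x_j}$ weight $1$.

\begin{defn}
A progressively measurable field $u$ belongs to $\cH^{[n]}_p$ if every iterated derivative $v$ of $u$ of total weight at most $n$, including $v=u$, exists and satisfies
\[
\sup_{0\le t\le T}\E\Big[\sup_{x\in K}|v(t,x)|^p\Big]<\infty\qquad\text{for all $T>0$ and all compact $K\subset\cO$.}
\]
\end{defn}

\subsection{Multiple differentiation and integration}

Let $\theta=\theta_1\cdots\theta_n$ be a word in the letters $0,1,\dots,d$. Its weight $|\theta|$ is $n$ plus the number of zeros in it, and $-\theta$ is the reversed word. For an index $\mu=(\theta,\ell)$ with $\ell\in\N^{d'}$, set
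\[
|\mu|:=|\theta|+\ell_1+\dots+\ell_{d'},\qquad
u_\mu:=\pa_{x_1}^{\ell_1}\cdots\pa_{x_{d'}}^{\ell_{d'}}\,\pa_{\theta_1}\cdots\pa_{\theta_n}u .
\]
For a word $\eta$ and $k\in\N^{d'}$ we write $\eta\mu:=(\eta\theta,\ell)$ and $\mu+k:=(\theta,\ell+k)$.

If $u\in\cH^{[m+2]}_2$ and $|\mu|\le m$, then for each $x$,
\begin{equation}\label{du}
du_\mu=\Big(u_{0\mu}+\frac12\sum_{i=1}^du_{ii\mu}\Big)dt+\sum_{i=1}^du_{i\mu}\,dB^i .
\end{equation}
For $\ell=0$ this is (\ref{Ito}). For general $\ell$, differentiate its integral form in $x$, one derivative at a time. By the mean value theorem, the difference quotients of the integrands are dominated by suprema over a compact set of derivatives of weight at most $m+2$. They therefore converge in $L^2(dt\otimes d\mathbb P)$ on bounded time intervals, which justifies differentiating under both integrals.

Write $d_0t:=dt$ and $d_it:=\circ\,dB^i_t$ for $1\le i\le d$. For $s\le t$, the forward and backward iterated integrals are defined by
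\begin{equation}\label{I}
\cI^{\emptyset}_{s,t}:=1,\qquad
\cI^{\theta i}_{s,t}:=\int_s^t\cI^\theta_{s,\tau}\,d_i\tau,\qquad
\cI^{\theta}_{t,s}:=(-1)^n\,\cI^{-\theta}_{s,t},
\end{equation}
where $n$ is the length of $\theta$. We always use their versions that are continuous in $(s,t)$, which Lemma \ref{lem-flow} provides.

\section{Taylor Expansion for It\^o Processes (First Order Case)}

This section is only an illustration and is not used later. Take $d=1$, $d'=0$ and $m=1$, and write $u':=\pa_1u$. Fix $a$, and for $t\ge a$ put
\[
Y^0_t:=u_t-u'_t\,(B_t-B_a)-u_a,\qquad Y^1_t:=u'_t-u'_a .
\]
For $t,t'\ge a$, in either order, we have
\[
u_{t'}-u_t-u'_t\,(B_{t'}-B_t)=(Y^0_{t'}-Y^0_t)+(B_{t'}-B_a)(Y^1_{t'}-Y^1_t).
\]
The left side has two moving endpoints, but each process on the right has only one. Moreover, the leading term cancels in the differential of $Y^0$:
\[
dY^0_t=\pa_0u_t\,dt-(B_t-B_a)\circ du'_t .
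\]
On an interval of length $r^2$, the suprema of $|B-B_a|$ and $|Y^1|$ are thus of order $r$, and that of $|Y^0|$ is of order $r^2$. Hence the remainder is of order $r^2$ uniformly in both $t$ and $t'$. The general proof is this computation written with matrices.

\section{Taylor Expansion for Random Fields (General Case)}

For $z=(t,x)$ and $z'=(t',x')$ in $[0,\infty)\times\cO$, define the remainder $R_m$ by
\begin{equation}\label{Taylor}
u(z')=\sum_{|(\theta,\ell)|\le m}u_{(\theta,\ell)}(z)\,\frac{(x'-x)^\ell}{\ell!}\,\cI^\theta_{t,t'}+R_m(z,z').
\end{equation}
Let $\rho(z,z'):=(|t'-t|+|x'-x|^2)^{1/2}$. For $T>0$ and a compact set $K\subset\cO$, let $D_{T,K}$ be the set of pairs $(z,z')$ such that $t,t'\in[0,T]$, the segment $[x,x']$ lies in $K$, and $0<\rho(z,z')\le1$. The suprema below are measurable because the probability space is complete.

\begin{thm}\label{thm-main}
Let $m\ge0$, $p_0>\max(2,d')$ and $u\in\cH^{[m+2]}_{p_0}$. Then for all $0<p<p_0$, $0<\alpha<1-2/p_0$, $T>0$ and compact $K\subset\cO$,
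\begin{equation}\label{main}
\E\Big[\sup_{(z,z')\in D_{T,K}}\Big|\frac{R_m(z,z')}{\rho(z,z')^{m+\alpha}}\Big|^p\Big]<\infty .
\end{equation}
\end{thm}

The theorem follows from an estimate at a single scale, which we prove afterwards.

\begin{prop}\label{prop-local}
Let $m,p_0,u,T,K$ be as above. For $a\in[0,T]$ and $0<r\le1$, set
\[
R^*(a,r):=\sup\big\{|R_m(z,z')|:\ t,t'\in[a,a+2r^2],\ [x,x']\subset K,\ |x'-x|\le r\big\}.
\]
For every $1\le q<p_0$ there is a constant $C$, independent of $a$ and $r$, such that
\[
\|R^*(a,r)\|_q\le Cr^{m+1}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $q$ with $\max\big(p,\frac2{1-\alpha}\big)<q<p_0$. Given $(z,z')\in D_{T,K}$, take $r=2^{-n}$, $n\in\N$, with $r/2<\rho(z,z')\le r$. Then $|x'-x|\le r$, and $t,t'\in[a,a+2r^2]$ for some $a\in r^2\N\cap[0,T]$. There are at most $(T+1)4^n$ such values of $a$. Hence the expectation in (\ref{main}), with $q$ in place of $p$, is at most
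\[
\sum_{n\ge0}(T+1)\,4^n\,2^{(n+1)(m+\alpha)q}\,C^q\,2^{-n(m+1)q}
=C'\sum_{n\ge0}2^{-n[q(1-\alpha)-2]}<\infty .\qedhere
\]
\end{proof}

To prove the proposition we write (\ref{Taylor}) in matrix form. Let $V$ be the space of real vectors $w=(w_\mu)_{|\mu|\le m}$, with the convention that $w_\nu=0$ if $w\in V$ and $|\nu|>m$. For a word $\theta$ and $h\in\R^{d'}$, define linear maps on $V$ by
\[
(A_\theta w)_\mu:=w_{\theta\mu},\qquad (S_hw)_\mu:=\sum_{k\in\N^{d'}}\frac{h^k}{k!}\,w_{\mu+k}.
\]
It is immediate that $A_iA_\theta=A_{\theta i}$, that $A_\theta A_i=A_{i\theta}$, that $A_\theta=0$ for $|\theta|>m$, and that $S_h$ commutes with every $A_\theta$. Put
\[
J(z):=(u_\mu(z))_{|\mu|\le m}\in V,\qquad
\Gamma_{s,t}:=\sum_{|\theta|\le m}\cI^\theta_{s,t}A_\theta\quad(s,t\ge0).
\]
With $h:=x'-x$ and $o:=(\emptyset,0)$, the definition (\ref{Taylor}) becomes
\begin{equation}\label{Rmatrix}
R_m(z,z')=\big(J(z')-\Gamma_{t,t'}S_hJ(z)\big)_o .
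\end{equation}

\begin{lem}[Flow property]\label{lem-flow}
For fixed $a$ and $t\ge a$,
\begin{equation}\label{dGamma}
d\Gamma_{a,t}=\sum_{i=0}^dA_i\Gamma_{a,t}\,d_it,\qquad
d\Gamma_{t,a}=-\sum_{i=0}^d\Gamma_{t,a}A_i\,d_it .
\end{equation}
Moreover, $\Gamma$ has a continuous version, and it satisfies $\Gamma_{t,t'}=\Gamma_{a,t'}\Gamma_{t,a}$ for all $a,t,t'\ge0$.
\end{lem}

\begin{proof}
By (\ref{I}), $d\cI^{\theta i}_{a,t}=\cI^\theta_{a,t}\,d_it$ and $d\cI^{i\theta}_{t,a}=-\cI^\theta_{t,a}\,d_it$. Multiply these by $A_{\theta i}=A_iA_\theta$ and $A_{i\theta}=A_\theta A_i$ respectively, and sum, to get (\ref{dGamma}).

Let $a\le s$. By (\ref{dGamma}) and the product rule, $\Gamma_{t,s}\Gamma_{a,t}$ is constant in $t\ge s$, hence equal to $\Gamma_{a,s}$. The choice $a=s$ gives $\Gamma_{t,s}=\Gamma_{s,t}^{-1}$. The choice $a=0$ then gives $\Gamma_{s,t}=\Gamma_{0,t}\Gamma_{0,s}^{-1}$ a.s., for $s$ and $t$ in either order. The right side is continuous in $(s,t)$ and satisfies the stated identity. Its entry in row $o$ and column $(\theta,0)$ is the continuous version of $\cI^\theta_{s,t}$.
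\end{proof}

\begin{lem}[Variation of constants]\label{lem-voc}
Fix $a\ge0$ and let $Y(t,x):=\Gamma_{t,a}J(t,x)-J(a,x)$. For each $x$, almost surely for all $t\ge a$,
\begin{equation}\label{voc}
Y(t,x)=\int_a^t\Gamma_{s,a}f(s,x)\,ds+M(t,x),\qquad
M(t,x):=\sum_{i=1}^d\int_a^t\Gamma_{s,a}\,g^i(s,x)\,dB^i_s,
\end{equation}
where the $V$-valued fields $g^i$ and $f$ are given by
\[
g^i_\mu=u_{i\mu}\one_{\{|\mu|=m\}},\qquad
f_\mu=\begin{cases}
0,&|\mu|\le m-2,\\
u_{0\mu}-\frac12\sum_{i=1}^du_{ii\mu},&|\mu|=m-1,\\
u_{0\mu}+\frac12\sum_{i=1}^du_{ii\mu},&|\mu|=m.
\end{cases}
\]
\end{lem}

\begin{proof}
All sums run over $1\le i\le d$. Write (\ref{du}) as $dJ=b\,dt+\sum\sigma^idB^i$, so that $b_\mu=u_{0\mu}+\frac12\sum u_{ii\mu}$ and $\sigma^i_\mu=u_{i\mu}$. The It\^o form of the second equation in (\ref{dGamma}) is
\[
d\Gamma_{t,a}=\Gamma_{t,a}\Big(-A_0+\frac12\sum A_i^2\Big)dt-\sum\Gamma_{t,a}A_i\,dB^i .
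\]
The product rule gives (\ref{voc}) with
\[
g^i=\sigma^i-A_iJ,\qquad f=b-A_0J+\frac12\sum A_i^2J-\sum A_i\sigma^i .
\]
If $|\mu|\le m-1$, then $(A_iJ)_\mu=u_{i\mu}$ and $(A_i\sigma^i)_\mu=u_{ii\mu}$; otherwise both vanish. If $|\mu|\le m-2$, then $(A_0J)_\mu=u_{0\mu}$ and $(A_i^2J)_\mu=u_{ii\mu}$; otherwise both vanish. Substituting gives the stated coordinates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Enlarging $K$, we may assume that it is a finite union of closed cubes in $\cO$. Let $\xi_s$ be the sum of $\sup_{x\in K}|v(s,x)|$ over all derivatives $v$ of $u$ of weight at most $m+2$. By hypothesis, $\sup_{s\le T+2}\|\xi_s\|_{p_0}<\infty$. Throughout, $s,t,t'$ range over $[a,a+2r^2]$, and $C$ does not depend on $a$ or $r$.

\medskip\noindent{\it Step 1. A norm adapted to the scale.}
Equip $V$ with the Euclidean norm
\[
|w|_r:=\Big(\sum_{|\mu|\le m}r^{2|\mu|}w_\mu^2\Big)^{1/2}.
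\]
A shift of the indices by weight $j$ has operator norm at most $r^{-j}$. Hence $S_h$ has norm at most $e^{d'}$ when $|h|\le r$, and both $\Gamma_{a,t}$ and $\Gamma_{t,a}$ have norm at most
\[
\kappa:=\sum_{|\theta|\le m}r^{-|\theta|}\sup_t|\cI^\theta_{a,t}| .
\]
By Brownian scaling, the law of $\kappa$ does not depend on $(a,r)$. It has moments of all orders, since the $\cI^\theta_{0,\cdot}$ are entries of the solution of the linear equation (\ref{dGamma}).

\medskip\noindent{\it Step 2. The identity.}
Let $[x,x']\subset K$, $h=x'-x$ and $|h|\le r$. Since $\Gamma_{t,t'}=\Gamma_{a,t'}\Gamma_{t,a}$, $\Gamma_{a,t'}\Gamma_{t',a}=\mathrm{Id}$, and $S_h$ commutes with $\Gamma$, we have
\begin{equation}\label{key}
J(z')-\Gamma_{t,t'}S_hJ(z)
=\Gamma_{a,t'}\Big[\,Y(z')-S_hY(z)+\big(J(a,x')-S_hJ(a,x)\big)\Big].
\end{equation}
The $\mu$-th coordinate of $J(a,x')-S_hJ(a,x)$ is the classical Taylor remainder of order $m-|\mu|$ of $u_\mu(a,\cdot)$. Almost surely this function is of class $C^{m+1-|\mu|}$, because its derivatives of the next order are locally bounded. So the coordinate is at most $Cr^{m+1-|\mu|}\xi_a$ in absolute value. As $|w_o|\le|w|_r$, it follows from (\ref{Rmatrix}) and (\ref{key}) that
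\begin{equation}\label{Rstar}
R^*(a,r)\le C\kappa\,\big(Y^*+r^{m+1}\xi_a\big),\qquad Y^*:=\sup_t\sup_{x\in K}|Y(t,x)|_r .
\end{equation}
By H\"older's inequality and Step 1, it suffices to prove that $\|Y^*\|_q\le Cr^{m+1}$ for every $q$ with $\max(2,d')<q<p_0$.

\medskip\noindent{\it Step 3. The estimate of $Y$.}
Fix such a $q$. H\"older's inequality gives $\|\kappa\xi_s\|_q\le C$. Since $Y(t,\cdot)$ is continuous, in $Y^*$ we may restrict $x$ to the dyadic points of the cubes, and for these countably many points (\ref{voc}) holds outside one null set. By Lemma \ref{lem-voc} and the mean value theorem, for $x,y$ in the same cube,
\[
|f(s,x)|_r\le Cr^{m-1}\xi_s,\qquad |g^i(s,x)|_r\le Cr^m\xi_s,\qquad
|g^i(s,x)-g^i(s,y)|_r\le Cr^m\xi_s|x-y| .
\]
Uniformly in $(t,x)$, the Lebesgue integral in (\ref{voc}) is therefore bounded by $Cr^{m-1}\int_a^{a+2r^2}\kappa\xi_s\,ds$, whose $L^q$ norm is at most $Cr^{m+1}$.

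For the martingale, put $Z(x):=\sup_t|M(t,x)|_r$. Apply (\ref{BDG}), in the coordinates $r^{|\mu|}w_\mu$, to $M(\cdot,x)$ and to $M(\cdot,x)-M(\cdot,y)$. This gives
\[
\|Z(x)\|_q\le Cr^{m+1},\qquad \|Z(x)-Z(y)\|_q\le Cr^{m+1}|x-y| .
\]
We conclude by Kolmogorov's usual argument. A cube has at most $C2^{nd'}$ dyadic points of level $n$, and for $n\ge1$ each lies within $C2^{-n}$ of a point of level $n-1$. The maximum of $N$ variables of $L^q$ norm at most $\varepsilon$ has $L^q$ norm at most $N^{1/q}\varepsilon$. Summing over the levels, and using $q>d'$,
\[
\Big\|\sup_{x\ \mathrm{dyadic}}Z(x)\Big\|_q\le Cr^{m+1}\sum_{n\ge0}2^{nd'/q}\,2^{-n}\le Cr^{m+1}.
\]
Thus $\|Y^*\|_q\le Cr^{m+1}$, as required.
\end{proof}

\section{Consistency with \cite{BMZ}}

We now recover the main results of \cite{BMZ}, stated and numbered as in the arXiv version of October 2013. The remainder denoted there by $R_m(u,t,x;\delta,h)$ is our $R_m\big((t,x),(t+\delta,x+h)\big)$. Below, the increment is nonzero and $t+\delta\ge0$.

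\begin{cor}[{\cite[Theorems 4.1 and 5.2]{BMZ}}]
Let $m\ge0$, $p_*:=(m+1)d'+2$, $p_0>p_*$ and $u\in\cH^{[m+2]}_{p_0}$. Let $0<p<p_0$ and $0<\alpha<1-p_*/p_0$.

\smallskip
{\rm(i)} If $d'=0$, then for every $T>0$,
\[
\E\Big[\sup_{0\le t\le T,\ |\delta|\le1}\Big|\frac{R_m(u,t;\delta)}{|\delta|^{(m+\alpha)/2}}\Big|^p\Big]<\infty .
\]

{\rm(ii)} If $d'\ge1$, let $N\ge1$ and $K_N:=\{x\in\cO:|x|\le N,\ \mathrm{dist}(x,\cO^c)\ge1/N\}$. Then
\[
\E\Big[\sup\Big|\frac{R_m(u,t,x;\delta,h)}{(|\delta|+|h|^2)^{(m+\alpha)/2}}\Big|^p\Big]<\infty ,
\]
the supremum being over $(t,x)\in[0,N]\times K_N$ and $|\delta|+|h|^2\le\frac1{N(N+1)}$.
\end{cor}

\begin{proof}
Since $p_*\ge\max(2,d')$, the exponents are admissible in Theorem \ref{thm-main}. For (i), apply the theorem with horizon $T+1$. For (ii), apply it with horizon $N+1$ and with $K$ the closed neighborhood of $K_N$ of radius $(N(N+1))^{-1/2}$. This radius is less than $1/N$, so $K$ is a compact subset of $\cO$.
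\end{proof}

\begin{rem}
(i) For fields, Theorem \ref{thm-main} is strictly stronger than part (ii). In the second order case used for stochastic PDEs, the conditions $p_0>3d'+2$ and $\alpha<1-(3d'+2)/p_0$ become $p_0>\max(2,d')$ and $\alpha<1-2/p_0$.

(ii) Section 6 of \cite{BMZ} gives a variant in which the derivatives of weight $m+2$ are replaced by a H\"older condition. That variant is not treated here.
\end{rem}

\end{document}
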